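\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}

\begin{document}

\title{Unique Factorization and Cancellation for Connected Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

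\begin{abstract}
Finite groups, finite monoids and finite connected posets are each known to
factor uniquely into directly irreducible pieces. All three are finite connected
categories, but the proofs for monoids rely on having only one object, and the
proof for posets relies on having no loops.

We prove that every finite connected category factors uniquely, both up to
isomorphism and up to equivalence. Thus finite categories form a polynomial
semiring under sum and product. The same is true of finite strict
$n$-categories up to isomorphism.

We deduce this from a refinement theorem which also applies to infinite
categories: an equivalence $\A\times\B\simeq\C\times\D$ of connected categories
has a common refinement whenever the centre of $\A$ has finite image in
$H_1(\A)$.

Lastly, we show that a finite connected category cancels from products with
arbitrary categories, and that for an irreducible connected category with
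finitely generated $H_1$ the above condition is equivalent to cancellation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the \emph{unique factorization problem} for finite
categories: if a finite connected category is written in two ways as a product
of irreducible categories, must the two lists of factors agree? We show that
they must.

\subsection{Unique factorization}

Call a category \emph{irreducible} if it is not the terminal category $\one$,
and is not a product of two categories both different from $\one$. This can be
read up to isomorphism or up to equivalence, and we treat both readings. A
nonempty finite category is always a product of irreducibles, so the issue is
uniqueness. An example of Nakayama and Hashimoto \cite{NH} shows that one has to
assume connectedness.

\begin{example}\label{ex:disconnected}
Let $\two$ be the two-element chain. There is an isomorphism of posets
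\[
(\one+\two+\two^2)\times(\one+\two^3)\cong(\one+\two)\times(\one+\two^2+\two^4).
\]
Each of the four factors is irreducible, since it has a prime number of
components and one of these is a point.
\end{example}

For connected categories there are two separate lines of positive results. The
first concerns categories with one object. It begins with the theorem of
Wedderburn and Remak for finite groups, which was extended to many infinite
groups by Krull, Schmidt, Fitting, Ko\v{r}\'inek and Kurosh (see
\cite{Fitting,Kurosh}), and to finite monoids by J\'onsson and Tarski \cite{JT}.
The second begins with Hashimoto's theorem for connected posets
\cite{Hashimoto}. This was extended to relational structures by Chang, J\'onsson
and Tarski \cite{CJT} and by McKenzie \cite{McKenzie}, whose results include
finite connected preorders, and to connected loop-free categories in work
motivated by concurrency \cite{Haucourt,UH}.

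For arbitrary finite categories one has the cancellation law of Lov\'asz
\cite{Lovasz}, but this is weaker than unique factorization, as it holds in
Example \ref{ex:disconnected}. To our knowledge the problem has remained open
for general finite connected categories, which may have both several objects and
nontrivial endomorphisms.

\subsection{The problem with the classical proofs}

Hashimoto's method shows that any two decompositions of a connected poset arise
by grouping the factors of a single finer decomposition. This is known as
\emph{strict} refinement, and it fails for categories.

\begin{example}\label{ex:twist}
Let $\mathcal{K}$ consist of two objects and two parallel arrows $f,g$, and view
$\mathbb{Z}/2$ as a category with one object. There is an automorphism of
$\mathcal{K}\times\mathbb{Z}/2$ which sends $(g,n)$ to $(g,n+1)$ and fixes all
other morphisms. It carries the given decomposition to a new one, whose
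projection onto $\mathbb{Z}/2$ factors through neither of the old projections.
\end{example}

The method for monoids does allow for such automorphisms. However, it depends on
adding endomorphisms with commuting images, and so on the fact that a
homomorphism out of $M\times M$ is determined by its restrictions to the two
axes. A functor of two variables is not determined in this way, and there is no
sum of endofunctors to work with.

\subsection{Refinement up to central twists}

We therefore keep both variables. A decomposition $\X=\C\times\D$ is recorded by
the functor $Q\colon\X\times\X\to\X$ which takes the $\C$-component of its first
argument and the $\D$-component of its second.\footnote{For relational
structures these are the decomposition functions of \cite{CJT}.} Given another
decomposition $\X=\A\times\B$, we will see that $Q$ acts separately on $\A$ and
on $\B$, up to an error of the kind in Example \ref{ex:twist}. This error takes
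values in the \emph{centre} $Z(\X)$, the abelian group of natural automorphisms
of the identity functor. No finiteness is needed for this step, which rests on
viewing each decomposition as an orthogonal factorization system.

Removing the error is then a question about two idempotent endomorphisms of
$Z(\X)$, and it can be done under the following hypothesis. Each element of the
centre of a connected category $\A$ determines a loop in $\A$, giving a
homomorphism
\[
\partial\colon Z(\A)\to H_1(\A)
\]
to the first integral homology of the nerve. We call $\A$ \emph{tame} when
$\partial$ has finite image. Every finite connected category is tame.

\subsection{Main results and outline}

In Section \ref{sec:compare} we compare two arbitrary decompositions of a
connected category. The description just mentioned is Theorem
\ref{thm:structure}.

In Section \ref{sec:bands} we show how to correct the error by iteration, and
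how to extract direct factors once it is gone.

In Section \ref{sec:refine} we prove the refinement theorem, Theorem
\ref{thm:refine}. It applies to any equivalence $\A\times\B\simeq\C\times\D$ of
connected categories in which $\A$ is tame.

In Section \ref{sec:ufd} we deduce unique factorization for finite connected
categories, Theorem \ref{thm:ufd}. We also prove a cancellation law, Theorem
\ref{thm:cancel}, together with a converse, Theorem \ref{thm:converse}, which
shows that tameness is the right hypothesis.

In Section \ref{sec:ncat} we extend unique factorization to finite strict
$n$-categories.

\section{Background}

We collect here the facts about factorization systems and centres that we need.
Categories are small, and connected categories are nonempty. We write functors
as expressions in variables ranging over objects and morphisms, and $\cong$
between two such expressions means an isomorphism natural in all the variables.

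\subsection{Products as factorization systems}

Given $\X=\A\times\B$ with projections $p_\A$ and $p_\B$, let $W_\A$ be the
class of morphisms inverted by $p_\A$, and $W_\B$ the class inverted by $p_\B$.
These form an orthogonal factorization system \cite{FK} in either order.

\begin{lem}\label{lem:ofs}
Every morphism of $\X$ is a composite $h_2h_1$ with $h_1\in W_\B$ and
$h_2\in W_\A$. Every commuting square with left side in $W_\B$ and right side in
$W_\A$ has a unique diagonal filler. In particular, if $h_1\in W_\B$ and
$h_2\in W_\A$ are composable, and $e$ satisfies $eh_1=h_1$ and $h_2e=h_2$, then
$e$ is an identity.
\end{lem}

\begin{proof}
We have $(f,k)=(1,k)(f,1)$. In the $\A$-component of such a square the right
side is invertible, and in the $\B$-component the left side is invertible.
\end{proof}

\subsection{Centres, cocycles and twists}

We write the group $Z(\X)$ additively. It acts on each hom-set by
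$f\cdot z=z_yf=fz_x$, where $f\colon x\to y$. If $\A$ and $\B$ are connected
then
\[
Z(\A\times\B)=Z(\A)\oplus Z(\B),
\]
because naturality forces the $\A$-component of $z_{(a,b)}$ to be independent of
$b$, and likewise for the $\B$-component.

\begin{defn}
A \emph{cocycle} on a category $\T$, with values in an abelian group, is a
function $\theta$ on morphisms such that $\theta(gf)=\theta(g)+\theta(f)$. It is
a \emph{coboundary} if there is a function $\zeta$ on objects with
$\theta(f)=\zeta(t')-\zeta(t)$ for all $f\colon t\to t'$.

Given $G\colon\T\to\X$ and a cocycle $\theta$ on $\T$ with values in $Z(\X)$,
the \emph{twist} $G\cdot\theta$ is the functor which agrees with $G$ on objects
and sends $f$ to $G(f)\cdot\theta(f)$. We write $G\sim G'$ if $G'$ is isomorphic
to a twist of $G$.
\end{defn}

An isomorphism $G\cong G'$ is also an isomorphism
$G\cdot\theta\cong G'\cdot\theta$, and twisting by a coboundary gives an
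isomorphic functor. The relation $\sim$ is an equivalence relation, and it is
preserved by precomposition.

If $\theta$ is a cocycle on a connected category $\T$ and $z\in Z(\T)$, then
$\theta(z_t)$ does not depend on $t$, by naturality of $z$. It is the value at
$\partial z$ of the homomorphism on $H_1(\T)$ induced by $\theta$, and we denote
it by $\theta\partial z$.

\begin{defn}
A functor $G\colon\Y\to\X$ is \emph{linear} with \emph{coefficient}
$\lambda\colon Z(\Y)\to Z(\X)$ if $\lambda$ is a homomorphism and
$G(f\cdot z)=G(f)\cdot\lambda z$ for all $f$ and $z$.
\end{defn}

\begin{rem}\label{rem:linear}
The following rules are immediate from the definitions, all categories being
connected. Projections and constant functors are linear, as are composites and
pairings of linear functors, with the evident coefficients. If $G$ has
coefficient $\lambda$, then so does any functor isomorphic to $G$, the twist
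$G\cdot\theta$ has coefficient $\lambda+\theta\partial$, and
\[
G\circ(F\cdot\theta)=(G\circ F)\cdot\lambda\theta .
\]
An essentially surjective functor has at most one coefficient.
\end{rem}

The next lemma is the familiar criterion for a central endomorphism of a group
to be an automorphism.

\begin{lem}\label{lem:central}
Let $\X$ be connected and let $\theta$ be a cocycle on $\X$ with values in
$Z(\X)$. If $u=1+\theta\partial$ is bijective, then $\id_\X\cdot\theta$ is an
automorphism. Consequently, a linear functor $U\sim\id_\X$ with bijective
coefficient is an equivalence, and $Ux\cong x$ for each object $x$.
\end{lem}

\begin{proof}
Put $F=\id_\X\cdot\theta$ and $F'=\id_\X\cdot(-u^{-1}\theta)$. Since $F$ has
coefficient $u$, we have $FF'(f)=F(f)\cdot(-\theta(f))=f$. Since
$\theta(Ff)=u\theta(f)$, we also have $F'F(f)=F(f)\cdot(-\theta(f))=f$. The last
statement follows by uniqueness of coefficients.
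\end{proof}

We will also need to separate the variables of a cocycle, and to recognize when
a functor is a twist.

\begin{lem}\label{lem:kunneth}
If $\T$ and $\T'$ are connected, then every cocycle on $\T\times\T'$ differs by
a coboundary from one of the form $\theta_1(f)+\theta_2(g)$.
\end{lem}

\begin{proof}
Choose objects $o$ and $o'$. After subtracting $\theta(f,1_{o'})+\theta(1_o,g)$
we may assume that $\theta$ vanishes on both axes. For $f\colon s\to t$ and
$g\colon s'\to t'$ we have
\begin{equation}\label{eq:square}
\theta(f,1_{s'})+\theta(1_t,g)=\theta(1_s,g)+\theta(f,1_{t'}).
\end{equation}
Choose a zigzag from $o$ to each $t$, and let $\zeta(t,t')$ be the signed sum of
$\theta(-,1_{t'})$ along it. Then $\zeta(t,o')=0$, and \eqref{eq:square} gives
$\theta(1_t,g)=\zeta(t,t')-\zeta(t,s')$. Subtracting the coboundary of $\zeta$,
we may further assume that $\theta(1_t,g)=0$ for all $t$ and $g$. Now
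\eqref{eq:square} shows that $\theta(f,1_{t'})$ is independent of $t'$, so it is
zero.
\end{proof}

\begin{lem}\label{lem:monodromy}
Let $\T$ be connected, and let $G\colon\T\times\Y\to\X$ invert every morphism
$(f,1_y)$. Put $G_0=G(t_0,-)$ for some object $t_0$, and suppose that whiskering
$Z(\X)\to\operatorname{Aut}(G_0)$ is bijective. Then
$G(t,y)\cong G_0(y)\cdot\theta(t)$ for a cocycle $\theta$ on $\T$.
\end{lem}

\begin{proof}
Using zigzags, choose isomorphisms $\xi_t\colon G(t,-)\Rightarrow G_0$. For
$f\colon t\to t'$, the automorphism $\xi_{t'}\circ G(f,-)\circ\xi_t^{-1}$ comes
from a unique $\theta(f)\in Z(\X)$. By uniqueness $\theta$ is a cocycle, and
$\xi$ is the required isomorphism.
\end{proof}

\section{Comparing two product decompositions}\label{sec:compare}

Throughout this section $\X$ is a connected category with two decompositions
\[
\A\times\B=\X=\C\times\D ,
\]
identified along a given isomorphism. All four factors are then connected. We
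use round brackets for coordinates in $\A\times\B$ and angle brackets for
coordinates in $\C\times\D$, and we put
\[
Q(x,y)=\langle p_\C x,p_\D y\rangle .
\]
Our first aim is to show that $Q$ respects the classes $W_\A$ and $W_\B$. Note
that any statement proved here remains true on swapping $\A$ with $\B$, or $\C$
with $\D$, or one decomposition with the other.

\begin{lem}\label{lem:parts}
Suppose $h_1\in W_\D$, $h_2\in W_\C$ and $h_2h_1\in W_\B$. Then $h_1$ and $h_2$
both lie in $W_\B$.
\end{lem}

\begin{proof}
Put $k_i=p_\B h_i$ and $\varepsilon=k_1(k_2k_1)^{-1}k_2$. The endomorphism
$e=(1,\varepsilon)$ of the middle object satisfies $eh_1=h_1$ and $h_2e=h_2$.
By Lemma \ref{lem:ofs} for $\C\times\D$ it is the identity. So the left inverse
$(k_2k_1)^{-1}k_2$ of $k_1$ is also a right inverse, and $k_1$ and $k_2$ are
invertible.
\end{proof}

For posets, the following is the main step in Hashimoto's theorem
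\cite{Hashimoto}.

\begin{lem}\label{lem:transport}
Let $u$ be a morphism of $\C$. If $\langle u,1_d\rangle\in W_\B$ for one object
$d$ of $\D$, then this holds for every object of $\D$.
\end{lem}

\begin{proof}
Since $\D$ is connected and we may pass to opposite categories, it suffices to
prove $\langle u,1_{d'}\rangle\in W_\B$ when there is a morphism
$v\colon d\to d'$. Factor $\langle u,1_{d'}\rangle=h_2h_1$ with $h_1\in W_\B$
and $h_2\in W_\A$. By Lemma \ref{lem:parts} with the decompositions swapped,
$h_1$ and $h_2$ lie in $W_\D$. After replacing the middle object by an
isomorphic one, we may thus assume $h_i=\langle u_i,1_{d'}\rangle$. The square
\[
\xymatrix@C=4em{
\bullet\ar[r]^{\langle u_1,v\rangle}\ar[d]_{\langle u,1_d\rangle} &
\bullet\ar[d]^{\langle u_2,1_{d'}\rangle}\\
\bullet\ar[r]_{\langle 1,v\rangle}\ar@{..>}[ur] & \bullet}
\]
has its left side in $W_\B$ and its right side in $W_\A$. The $\C$-component $j$
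of its filler satisfies $ju=u_1$ and $u_2j=1$. Hence
$e=\langle ju_2,1_{d'}\rangle$ satisfies $eh_1=h_1$ and $h_2e=h_2$, and is the
identity by Lemma \ref{lem:ofs}. Thus $h_2$ is invertible and $h_2h_1\in W_\B$.
\end{proof}

\begin{prop}\label{prop:rigid}
If $h\in W_\B$, then $Q(h,1_y)$ and $Q(1_y,h)$ lie in $W_\B$ for every object
$y$. The same holds for $W_\A$.
\end{prop}

\begin{proof}
Write $h=\langle 1,v\rangle\langle u,1\rangle$. Then
$\langle u,1\rangle\in W_\B$ by Lemma \ref{lem:parts}, and so
$Q(h,1_y)=\langle u,1_{p_\D y}\rangle\in W_\B$ by Lemma \ref{lem:transport}. The
other cases are symmetric.
\end{proof}

Now fix an object $o=(a_0,b_0)$, write $\hat x=(x,b_0)$ for $x$ in $\A$, and
define binary operations on $\A$ and $\B$ by
\[
\mu(x,y)=p_\A Q(\hat x,\hat y),\qquad
\nu(s,t)=p_\B Q\bigl((a_0,s),(a_0,t)\bigr).
\]
Both restrict to the identity on the diagonal.

\begin{lem}\label{lem:aut}
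Whiskering $Z(\A)\to\operatorname{Aut}(\mu)$ is bijective.
\end{lem}

\begin{proof}
Fix objects $x,y$ of $\A$. We claim that the functors $\mu(\mu(x,-),y)$ and
$\mu(x,\mu(-,y))$ invert every morphism $f$. By Proposition \ref{prop:rigid},
the functor $t\mapsto p_\B Q(\hat x,\hat t)$ inverts every morphism. Its value
at $x$ is $b_0$, so all its values are isomorphic to $b_0$. Hence
$h=(\mu(1_x,f),1_{b_0})$ is isomorphic, as an arrow, to $Q(1_{\hat x},\hat f)$,
and therefore $h\in W_\C$. It follows that $Q(h,1_{\hat y})$ is invertible, and
so is its $\A$-component $\mu(\mu(1_x,f),1_y)$. The second functor is treated
symmetrically.

An automorphism $\eta$ of $\mu$ restricts on the diagonal to an element of
$Z(\A)$, and this restriction is left inverse to whiskering. It remains to show
that $\eta$ is trivial if it is trivial on the diagonal. If $\mu$ inverts a
morphism of $\A\times\A$, then $\eta$ is trivial at its source exactly when it
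is trivial at its target. Put $w=\mu(x,y)$. By the claim and the connectedness
of $\A$, the functor $t\mapsto(\mu(x,t),y)$ gives a zigzag of such morphisms
from $(x,y)$ to $(w,y)$, and the functor $t\mapsto(w,\mu(t,y))$ gives one from
$(w,y)$ to $(w,w)$.
\end{proof}

We are now able to describe one decomposition in the coordinates of the other.

\begin{thm}\label{thm:structure}
There are cocycles $\sigma$ on $\B$ with values in $Z(\A)$, and $\tau$ on $\A$
with values in $Z(\B)$, such that
\[
Q\bigl((x,s),(y,t)\bigr)\cong
\Bigl(\mu(x,y)\cdot\bigl(\sigma(s)-\sigma(t)\bigr),\;
\nu(s,t)\cdot\bigl(\tau(x)-\tau(y)\bigr)\Bigr).
\]
\end{thm}

\begin{proof}
By Proposition \ref{prop:rigid}, $p_\A Q$ inverts all morphisms in the variables
$s$ and $t$. Lemmas \ref{lem:aut}, \ref{lem:monodromy} and \ref{lem:kunneth}
therefore give
\[
p_\A Q\bigl((x,s),(y,t)\bigr)\cong\mu(x,y)\cdot\bigl(\sigma(s)+\sigma'(t)\bigr).
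\]
Setting $y=x$ and $t=s$ gives $x\cong x\cdot(\sigma+\sigma')(s)$. This
isomorphism assigns an element of $Z(\A)$ to each object $s$, and its naturality
in $s$ exhibits $\sigma+\sigma'$ as a coboundary. We may thus take
$\sigma'=-\sigma$. The $\B$-component is symmetric.
\end{proof}

Let $p$ and $q$ be the idempotent endomorphisms of
\[
Z(\A)\oplus Z(\B)=Z(\X)=Z(\C)\oplus Z(\D)
\]
which project onto $Z(\A)$ and $Z(\C)$ respectively. Then $Q$, $\mu$ and $\nu$
are linear with coefficients $(q,1-q)$, $(r,1-r)$ and $(r',1-r')$, where
\[
r=pq|_{Z(\A)},\qquad r'=(1-p)q|_{Z(\B)}.
\]

\begin{cor}\label{cor:finite}
If $\A$ is tame, then $(1-p)qp$ has finite image.
\end{cor}

\begin{proof}
The functor $p_\B Q$ is surjective on objects. Comparing coefficients in the
variable $x$ in Theorem \ref{thm:structure} gives
$(1-p)q|_{Z(\A)}=\tau\partial$.
\end{proof}

\section{Bands up to a twist}\label{sec:bands}

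The operation $Q$ satisfies the rectangular band laws
$Q(Q(x,y),z)=Q(x,z)=Q(x,Q(y,z))$. The operations $\mu$ and $\nu$ satisfy them
only up to a twist, and the aim of this section is to remove that twist.

\begin{defn}
Let $\A$ be connected, let $r$ be an endomorphism of $Z(\A)$, and let $\kappa$
be a cocycle on $\A$ with values in $Z(\A)$. Write $[y,x]=\kappa(y)-\kappa(x)$.
A \emph{twisted band of type $(r,\kappa)$} is a linear functor
$\mu\colon\A\times\A\to\A$ with coefficient $(r,1-r)$, such that
$\mu(x,x)\cong x$ and
\[
\mu(\mu(x,y),z)\cong\mu(x,z)\cdot[y,x],\qquad
\mu(x,\mu(y,z))\cong\mu(x,z)\cdot[y,z].
\]
It is a \emph{band} if $\kappa=0$.\footnote{No coherence conditions are imposed
on these isomorphisms, and none will be needed.}
\end{defn}

\begin{rem}\label{rem:transpose}
If $\mu$ has type $(r,\kappa)$, then its transpose $(x,y)\mapsto\mu(y,x)$ has
type $(1-r,\kappa)$.
\end{rem}

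\begin{lem}\label{lem:isband}
The operations $\mu$ and $\nu$ of Section \ref{sec:compare} are twisted bands.
\end{lem}

\begin{proof}
By symmetry we need only consider $\mu$. Put $\kappa=pq\tau$. Theorem
\ref{thm:structure} at $s=t=b_0$ gives
\[
\widehat{\mu(x,y)}\cong Q(\hat x,\hat y)\cdot\bigl(\tau(y)-\tau(x)\bigr).
\]
On $Z(\B)$, the coefficients of $p_\A Q$ in its two variables are $pq$ and
$p(1-q)=-pq$. Hence
\begin{align*}
\mu(\mu(x,y),z)&\cong p_\A Q(Q(\hat x,\hat y),\hat z)\cdot[y,x]
 =\mu(x,z)\cdot[y,x],\\
\mu(x,\mu(y,z))&\cong p_\A Q(\hat x,Q(\hat y,\hat z))\cdot(-[z,y])
 =\mu(x,z)\cdot[y,z].\qedhere
\end{align*}
\end{proof}

The following plays the role of taking powers of a normal endomorphism in
Fitting's argument for groups \cite{Fitting}.

\begin{lem}\label{lem:iterate}
Let $\mu$ be a twisted band of type $(r,\kappa)$. Define its iterates by
$\mu_1=\mu$ and $\mu_{k+1}(x,y)=\mu(\mu_k(x,y),y)$, and put
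$S_k=1+r+\dots+r^{k-1}$, with $S_0=0$. Then $\mu_n\sim\mu$, and $\mu_n$ is a
twisted band of type $(r^n,r^{n-1}S_n\kappa)$.
\end{lem}

\begin{proof}
Clearly $\mu_n(x,x)\cong x$, and $\mu_n$ has coefficient $(r^n,1-r^n)$. Since
$1+rS_{k-1}=S_k$, induction using linearity and the first band law gives
\begin{equation}\label{eq:iterate}
\mu_n(x,y)\cong\mu(x,y)\cdot S_{n-1}[y,x].
\end{equation}

\textsc{First law.} By \eqref{eq:iterate} we have
$\mu(\mu_n(x,y),z)\cong\mu(x,z)\cdot S_n[y,x]$. Applying $\mu(-,z)$ a further
$n-1$ times gives
\[
\mu_n(\mu_n(x,y),z)\cong\mu_n(x,z)\cdot r^{n-1}S_n[y,x].
\]

\textsc{Second law.} Put $w=\mu_n(y,z)$. As $(1-r)S_{n-1}=1-r^{n-1}$, we get
from \eqref{eq:iterate} that
\[
\mu(x,w)\cong\mu(x,\mu(y,z))\cdot(1-r^{n-1})[z,y]
\cong\mu(x,z)\cdot r^{n-1}[y,z].
\]
Induction on $k$ now gives $\mu_k(x,w)\cong\mu_k(x,z)\cdot r^{n-1}S_k[y,z]$, and
we take $k=n$.
\end{proof}

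\begin{prop}\label{prop:correct}
Let $\mu$ be a twisted band of type $(r,\kappa)$, and suppose that $e=r^n$ is
idempotent for some $n\geq1$. Then there is a band $\beta\sim\mu$ with
coefficient $(e,1-e)$.
\end{prop}

\begin{proof}
The iterate $\mu_n$ has type $(e,\kappa')$ for some $\kappa'$. Take its second
iterate, transpose, take the second iterate again, and transpose back. By Lemma
\ref{lem:iterate} and Remark \ref{rem:transpose} the successive types are
\[
(e,2e\kappa'),\qquad(1-e,2e\kappa'),\qquad(1-e,4(1-e)e\kappa'),\qquad(e,0).
\]
Each iteration changes the operation only by a twist and an isomorphism, and the
two transpositions cancel.
\end{proof}

It remains to see that a band comes from a product decomposition.

\begin{prop}\label{prop:split}
Let $\beta$ be a band on a connected category $\A$. Then there is an equivalence
$\pi=(\pi_1,\pi_2)\colon\A\to\A_1\times\A_2$ such that
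$\pi\beta(x,y)\cong(\pi_1x,\pi_2y)$.
\end{prop}

\begin{proof}
Choose an object $a_0$, and put $E_1=\beta(-,a_0)$ and $E_2=\beta(a_0,-)$. The
band laws give $E_i^2\cong E_i$, as well as
\[
E_1\beta(x,y)\cong E_1x,\qquad E_2\beta(x,y)\cong E_2y,\qquad
\beta(E_1x,E_2y)\cong\beta(x,y).
\]
Let $\A_i$ have the same objects as $\A$, and let $\A_i(x,y)$ be the image of
\[
E_i\colon\A(E_ix,E_iy)\to\A(E_i^2x,E_i^2y),
\]
with composition as in $\A$. Then $E_i^2=J_i\pi_i$, where $\pi_i\colon\A\to\A_i$
is the identity on objects and $J_i\colon\A_i\to\A$ is the inclusion on
hom-sets. The functor $E_iJ_i$ is faithful, because $E_i^2\cong E_i$ shows that
$E_i^2g=E_i^2g'$ implies $E_ig=E_ig'$ for parallel $g$ and $g'$.

Put $J=\beta\circ(J_1\times J_2)\colon\A_1\times\A_2\to\A$. Then $E_iJ$ is
isomorphic to the $i$th projection followed by $E_iJ_i$, so $J$ is faithful.
Moreover
\begin{equation}\label{eq:split}
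J(\pi_1x,\pi_2y)\cong\beta(x,y),
\end{equation}
so $J\pi\cong\id_\A$. Together these show that $\pi$ is fully faithful. Applying
$E_1$ to an isomorphism $E_1\beta(x,y)\cong E_1x$ gives $\beta(x,y)\cong x$ in
$\A_1$, and similarly $\beta(x,y)\cong y$ in $\A_2$. So $\pi$ is essentially
surjective. It is thus an equivalence with pseudo-inverse $J$, and the stated
formula follows from \eqref{eq:split}.
\end{proof}

\section{The refinement theorem}\label{sec:refine}

We now combine the last two sections. Note that only one of the four categories
is subject to any finiteness condition.

\begin{thm}[Refinement]\label{thm:refine}
Let $\A\times\B\simeq\C\times\D$ be an equivalence of connected categories, with
$\A$ tame. Then there are connected categories $\A_1,\A_2,\B_1,\B_2$ and
equivalences
\[
\A\simeq\A_1\times\A_2,\qquad\B\simeq\B_1\times\B_2,\qquad
\C\simeq\A_1\times\B_1,\qquad\D\simeq\A_2\times\B_2 .
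\]
The equivalence $\A\times\B\simeq\C\times\D$ assembled from these agrees with
the given one on isomorphism classes of objects.
\end{thm}

\begin{proof}
After replacing the four categories by skeleta, the equivalence is an
isomorphism, and we may use the notation of Section \ref{sec:compare}. Write
$Z=Z(\X)$.

\textsc{An idempotent on the centre.} The endomorphism
\[
m=1-(p-q)^2=pqp+(1-p)(1-q)(1-p)
\]
of $Z$ commutes with $p$ and $q$. It acts as $r$ on $Z(\A)$ and as $1-r'$ on
$Z(\B)$. We have
\[
m(1-m)=pq(1-p)qp+(1-p)qpq(1-p),
\]
so by Corollary \ref{cor:finite} the image $K$ of $m(1-m)$ is finite. Choose
$k\geq1$ such that $m^k$ is idempotent on $K$, and put $n=2k|K|$. On $K$ we then
have
\[
m^{n-1}(1+m+\dots+m^{n-1})=2|K|\,m^{n-1}(1+m+\dots+m^{k-1})=0 .
\]
Composing with $m(1-m)$ gives $m^n(1-m^n)=0$ on $Z$. So $\varepsilon=m^n$ is
idempotent, and hence so are $r^n$ and $(1-r')^n$.

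\textsc{A third decomposition.} By Lemma \ref{lem:isband}, we may apply
Proposition \ref{prop:correct} to $\mu$ and to the transpose of $\nu$. This
gives bands $\beta\sim\mu$ and $\beta'\sim\nu$ whose coefficients in the first
variable are $r^n$ and $1-(1-r')^n$. Define
\[
Q'\bigl((x,s),(y,t)\bigr)=\bigl(\beta(x,y),\beta'(s,t)\bigr).
\]
Then $Q'\sim Q$ by Theorem \ref{thm:structure}, and $Q'$ has coefficient
$(q',1-q')$, where $q'$ is the idempotent
\[
q'=\varepsilon p+(1-\varepsilon)(1-p).
\]
Proposition \ref{prop:split} gives $\A\simeq\A_1\times\A_2$ and
$\B\simeq\B_1\times\B_2$, with all four factors necessarily connected.
Regrouping, we obtain an equivalence
\[
\pi=(\pi_1,\pi_2)\colon\X\to(\A_1\times\B_1)\times(\A_2\times\B_2)
\]
with $\pi Q'(x,y)\cong(\pi_1x,\pi_2y)$.

\textsc{The comparison functor.} Define $U\colon\X\to\X$ by
\[
U(x)=Q'\bigl(Q(x,o),Q(o,x)\bigr).
\]
Since $Q'\sim Q$ and $Q(Q(x,o),Q(o,x))=x$, we have $U\sim\id_\X$. The
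coefficient of $U$ is
\[
u=q'q+(1-q')(1-q),
\]
which is the standard intertwiner of two idempotents \cite{Kato}. With
$v=qq'+(1-q)(1-q')$ we have $uv=vu=1-(q-q')^2$. All these endomorphisms commute
with $\varepsilon$. On $\varepsilon Z$ we have $q'=p$, so $uv=m$, which is
invertible there because $m^n=1$. On $(1-\varepsilon)Z$ we have $q'=1-p$, so
\[
uv=1-(p+q-1)^2=(p-q)^2=1-m,
\]
which is invertible there because $m^n=0$. Thus $u$ is bijective. By Lemma
\ref{lem:central}, $U$ is an equivalence and fixes every isomorphism class.

\textsc{Conclusion.} Writing $o=\langle c_0,d_0\rangle$, we have
\[
\pi U\langle c,d\rangle\cong
\bigl(\pi_1\langle c,d_0\rangle,\pi_2\langle c_0,d\rangle\bigr).
\]
So the equivalence $\pi U$ is isomorphic to the product of a functor
$\C\to\A_1\times\B_1$ and a functor $\D\to\A_2\times\B_2$. As $\C$ and $\D$ are
nonempty, both functors are equivalences. The last statement of the theorem
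holds because $U$ fixes isomorphism classes.
\end{proof}

\begin{example}
A connected category is tame whenever its centre or its first homology is
finite. This covers finite categories, posets, loop-free categories, and
categories with an initial or a terminal object. A group $G$ is tame precisely
when its centre has finite image in $G/[G,G]$.
\end{example}

To work up to isomorphism we must also keep track of how many objects there are
in each isomorphism class.

\begin{cor}\label{cor:strict}
If $\A\times\B\cong\C\times\D$ is an isomorphism of finite connected categories,
then the four equivalences in Theorem \ref{thm:refine} may be taken to be
isomorphisms.
\end{cor}

\begin{proof}
The \emph{weight} $w_\A$ of a finite category $\A$ assigns to each isomorphism
class its number of objects. Every function from these classes to the positive
integers is the weight of an equivalent category, and an equivalence which
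preserves weights is isomorphic to an isomorphism.

Let $i,j,k,l$ range over the isomorphism classes of $\A_1,\A_2,\B_1,\B_2$. The
last statement of Theorem \ref{thm:refine} gives
\[
w_\A(i,j)\,w_\B(k,l)=w_\C(i,k)\,w_\D(j,l).
\]
Fixing two variables at a time, we see that
\[
w_\A=a\,t_1(i)t_2(j),\quad w_\B=b\,t_3(k)t_4(l),\quad
w_\C=c\,t_1(i)t_3(k),\quad w_\D=d\,t_2(j)t_4(l),
\]
where each of $t_1,\dots,t_4$ takes positive integer values with greatest common
divisor $1$. The constants $a,b,c,d$ are then the greatest common divisors of
the four weights, so they are positive integers, and $ab=cd$. Write $a=n_1n_2$,
$b=n_3n_4$, $c=n_1n_3$ and $d=n_2n_4$, and give $\A_1,\A_2,\B_1,\B_2$ the
weights $n_1t_1,\dots,n_4t_4$.
\end{proof}

\section{Unique factorization and cancellation}\label{sec:ufd}

We can now answer the question from the introduction.

\begin{thm}[Unique factorization]\label{thm:ufd}
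\leavevmode
\begin{enumerate}
\item Every finite connected category is isomorphic to a product of irreducible
categories, and the factors are unique up to order and isomorphism.
\item Up to equivalence, a tame connected category has at most one expression as
a finite product of irreducibles. A finite connected category has exactly one.
\end{enumerate}
\end{thm}

\begin{proof}
Existence follows by induction on the number of morphisms, working with skeleta
in (2). For uniqueness in (2), note first that factors of a tame category are
tame, since $\partial$ for a product is the direct sum of the maps $\partial$
for the factors. It thus suffices to prove the following: if
$\A\times\B\simeq\C_1\times\dots\times\C_k$ is tame and connected, with $\A$ and
all $\C_j$ irreducible, then $\A\simeq\C_i$ and $\B\simeq\prod_{j\neq i}\C_j$
for some $i$.

We use induction on $k$, the case $k=0$ being impossible. Apply Theorem
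\ref{thm:refine} with $\C=\C_1$ and $\D=\prod_{j>1}\C_j$. One of $\A_1$ and
$\A_2$ is trivial. If $\A_2\simeq\one$, then $\C_1\simeq\A\times\B_1$ forces
$\B_1\simeq\one$, and we take $i=1$. If $\A_1\simeq\one$, then
$\B\simeq\C_1\times\B_2$ and $\A\times\B_2\simeq\D$, and the inductive
hypothesis applies. The proof of (1) is the same, using Corollary
\ref{cor:strict}.
\end{proof}

Every finite category is uniquely a sum of connected ones, and products of
connected categories are connected. So the theorem may be restated as follows.

\begin{cor}
Under sum and product, the isomorphism classes of finite categories form the
polynomial semiring over $\mathbb{N}$ on the classes of connected irreducible
categories. The same holds for equivalence classes.
\end{cor}

\begin{rem}
Cauchy completion preserves finiteness, connectedness and finite products, and
the factors of a nonempty Cauchy complete category are Cauchy complete. So
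unique factorization also holds up to Morita equivalence.
\end{rem}

Composition is essential here: the theorem is false for reflexive directed
multigraphs.

\begin{example}
Given positive integers $d_1,\dots,d_k$, let $\Gamma(d_1,\dots,d_k)$ be the
connected reflexive multigraph with vertices $1,\dots,k$ and with $d_j$ edges
from $i$ to $j$ for all $i$ and $j$. Then
\[
\Gamma(1,2,4)\times\Gamma(1,8)\cong\Gamma(1,2,4,8,16,32)\cong
\Gamma(1,2)\times\Gamma(1,4,16).
\]
Each of the four factors has a prime number of vertices and an edge multiplicity
equal to $1$, and so is irreducible.
\end{example}

We turn to cancellation. Say that $\A$ \emph{cancels} if
$\A\times\X\simeq\A\times\Y$ implies $\X\simeq\Y$, for all categories $\X$ and
$\Y$. Lov\'asz's counting argument \cite{Lovasz} requires $\X$ and $\Y$ to be
finite. The next theorem has no such restriction, and includes Hirshon's theorem
that finite groups cancel from products of groups \cite{Hirshon}.

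\begin{thm}[Cancellation]\label{thm:cancel}
A finite product of irreducible tame connected categories cancels. In
particular, every finite connected category cancels.
\end{thm}

\begin{proof}
We may assume that $\A$ is irreducible. The components of $\A\times\X$ are the
products of $\A$ with the components of $\X$, so we may also assume that $\X$
and $\Y$ are connected. Theorem \ref{thm:refine} gives
\[
\A\simeq\A_1\times\A_2,\qquad\X\simeq\X_1\times\X_2,\qquad
\A\simeq\A_1\times\X_1,\qquad\Y\simeq\A_2\times\X_2 .
\]
If $\A_1$ is trivial, then $\X_1\simeq\A\simeq\A_2$. Otherwise $\X_1$ and $\A_2$
are both trivial. In either case $\X\simeq\Y$.
\end{proof}

\begin{example}
Connectedness cannot be dropped. Hanf \cite{Hanf} constructed a Boolean algebra
$H$ with $H\cong H\times\two^2$ and $H\not\cong H\times\two$. As posets we then
have $(\one+\two)\times H\cong(\one+\two)\times(H\times\two)$.
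\end{example}

Nor can tameness be dropped. To see this we adapt the classical examples showing
that the group $\mathbb{Z}$ does not cancel \cite{Hirshon}.

\begin{thm}\label{thm:converse}
Let $\A$ be a connected category which is equivalent to a finite product of
irreducibles, and suppose $H_1(\A)$ is finitely generated. Then the following
are equivalent:
\begin{enumerate}
\item $\A$ is tame;
\item $\A$ cancels.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)\colon$ This is Theorem \ref{thm:cancel}.

$(2)\Rightarrow(1)\colon$ Suppose $\A$ is not tame. As $H_1(\A)$ is finitely
generated, there are $z\in Z(\A)$ and an integer-valued cocycle $\varphi$ on
$\A$ with $k=\varphi\partial z>0$. Choose a prime $M\geq5$ not dividing $k$, a
prime $N\equiv1\pmod M$, and $t\in(\mathbb{Z}/N)^\times$ of order $M$. Let
$G_d=\mathbb{Z}/N\rtimes\mathbb{Z}$, with the generator acting as $t^d$. The
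torsion subgroup of $G_d$ is $\mathbb{Z}/N$, and considering the action of the
quotient on it shows that $G_d\cong G_1$ only if $d\equiv\pm1\pmod M$.

Choose $d$ with $d\equiv1\pmod k$ and $d\equiv2\pmod M$, so that
$G_d\not\cong G_1$. Since $d$ is prime to $M$, there are integers $a,b$ with
$(1+ak)d-bMk=1$. The endofunctor
\[
\Phi(f,n)=\bigl(f\cdot(a\varphi(f)+bn)z,\;M\varphi(f)+dn\bigr)
\]
of $\A\times\mathbb{Z}$ is a twist of the identity. Its coefficient acts on the
subgroup $\mathbb{Z}z\oplus\mathbb{Z}$ of the centre by the matrix
$\left(\begin{smallmatrix}1+ak&b\\Mk&d\end{smallmatrix}\right)$ of determinant
$1$, and acts trivially on the quotient by this subgroup. So $\Phi$ is an
automorphism by Lemma \ref{lem:central}.

The morphisms of $\A\times G_d$ are triples $(f,n,x)$ with $x\in\mathbb{Z}/N$,
composed by
\[
(f,n,x)(f',n',x')=(ff',n+n',x+t^{dn}x').
\]
The second component of $\Phi(f,n)$ is congruent to $dn$ modulo $M$. Hence
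$(f,n,x)\mapsto(\Phi(f,n),x)$ is an isomorphism
$\A\times G_d\cong\A\times G_1$, and $\A$ does not cancel.
\end{proof}

\section{Finite strict $n$-categories}\label{sec:ncat}

The operations used above were all built from the given projections and a base
object, so they respect any further structure carried by the hom-sets. We finish
by making this precise.

Let $\mathbb{D}$ be a finite category with a terminal object $1$, and let
$\mathcal{V}$ be the cartesian monoidal category of presheaves of finite sets on
$\mathbb{D}$. A $\mathcal{V}$-category $\X$ amounts to a category $\X[v]$ for
each \emph{stage} $v\in\mathbb{D}$, all with the same objects, together with
restriction functors which are the identity on objects. A
$\mathcal{V}$-natural transformation has its components in $\X[1]$ and is
natural at every stage. We call $\X$ finite if it has finitely many objects, and
connected if $\X[1]$ is connected. In the latter case every $\X[v]$ is
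connected.

\begin{prop}\label{prop:enriched}
Theorem \ref{thm:refine} and Corollary \ref{cor:strict} hold for finite
connected $\mathcal{V}$-categories, with no tameness hypothesis.
\end{prop}

\begin{proof}
Let $Z(\X)(v)$ consist of the families $(z_x)$ of automorphisms in $\X[v]$ whose
restriction along every $v'\to v$ is natural in $\X[v']$. This is a presheaf of
finite abelian groups. Coefficients are now morphisms of such presheaves. A
cocycle is a family of cocycles, one for each stage, compatible with
restriction, and in a coboundary the function $\zeta$ takes its values at stage
$1$. With these conventions the earlier proofs apply as follows.

Lemmas \ref{lem:parts} and \ref{lem:transport} and Proposition
\ref{prop:rigid} are applied to each ordinary category $\X[v]$. In Lemmas
\ref{lem:kunneth}, \ref{lem:monodromy} and \ref{lem:aut} we choose all zigzags
at stage $1$, and read $\operatorname{Aut}$ as a presheaf defined in the same
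way as $Z$. Then $\zeta$ and $\xi$ are defined at stage $1$, and the cocycles
produced are compatible with restriction. This gives Theorem
\ref{thm:structure}.

Lemmas \ref{lem:central}, \ref{lem:isband} and \ref{lem:iterate} and Proposition
\ref{prop:correct} use only substitution and the rules of Remark
\ref{rem:linear}, which hold at each stage. In Proposition \ref{prop:split} we
form images and check full faithfulness stage by stage, and check essential
surjectivity at stage $1$.

The proof of Theorem \ref{thm:refine} used tameness only to find an idempotent
power of $m$. This now exists because the presheaf $Z(\X)$ has finitely many
endomorphisms. The rest of that proof, and the argument with weights, are
unchanged.
\end{proof}

\begin{thm}
For each $n\geq1$, every finite connected strict $n$-category is isomorphic to a
product of irreducible strict $n$-categories, and the factors are unique up to
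order and isomorphism.
\end{thm}

\begin{proof}
Take $\mathbb{D}=(\Delta_{\leq2})^{n-1}$. The truncated multisimplicial nerve
embeds finite strict $(n-1)$-categories fully faithfully into $\mathcal{V}$,
preserving products. Its essential image is closed under retracts, since
idempotent $(n-1)$-functors split. So a finite strict $n$-category is a finite
$\mathcal{V}$-category whose hom-objects lie in this image.

Each hom-object of a factor $\A_1$ of a nonempty product $\A_1\times\A_2$ is a
retract of a hom-object of the product, by pairing with an identity of $\A_2$.
The factors supplied by Proposition \ref{prop:enriched} are therefore again
strict $n$-categories, and the proof of Theorem \ref{thm:ufd} applies.
\end{proof}

\end{document}
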